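\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\PMF}{\mathcal{PMF}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Ee}{\mathbb{E}}

\title{Sublinear tracking of Teichm\"uller geodesics\\ via extremal length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Tiozzo's theorem that a non-elementary random walk on a mapping class group, with finite first moment, has positive drift and stays at sublinear distance from a Teichm\"uller geodesic ray. The ray is located by two classical facts about extremal length. Convergence to the Thurston boundary, unique ergodicity and entropy are not used.
\end{abstract}

\section{Introduction}

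A random walk on the real line with integrable steps moves along a ray at constant speed, up to an error $o(n)$. Kaimanovich \cite{Ka87} observed that the law of large numbers, put this way, makes sense for any group $G$ acting by isometries on a metric space $(X,d)$. Let $g_1,g_2,\dots$ be independent elements of $G$ with a common law $\mu$, and put $w_n:=g_1\cdots g_n$. Assume that $\mu$ has \emph{finite first moment}, that is, $\Ee\, d(x,g_1x)<\infty$ for $x\in X$. One speaks of \emph{sublinear tracking} if almost surely there is a geodesic ray $\gamma$ with
\begin{equation}\label{track}
\lim_{n\to\infty}\frac{d(w_nx,\gamma(An))}{n}=0,
\end{equation}
where the constant $A$ is the \emph{drift} of the walk.

Let $S$ be a closed orientable surface of genus at least one (finitely many punctures may be allowed, with no change in what follows). The mapping class group $Mod(S)$ acts on the Teichm\"uller space $\T(S)$, preserving the Teichm\"uller metric. A subgroup is \emph{non-elementary} if it has no finite orbit in the space $\PMF$ of projective measured foliations. The purpose of this paper is to give a simpler proof of the following theorem, which settled a question of Kaimanovich \cite{Ka00}.

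\begin{theorem}[Tiozzo {\cite[Theorem 1]{Ti}}]\label{main}
Suppose that the probability measure $\mu$ on $Mod(S)$ has finite first moment and that the group generated by its support is non-elementary. Then there is $A>0$ such that, for every $x\in\T(S)$, almost every sample path satisfies \eqref{track} for some Teichm\"uller geodesic ray $\gamma$ with $\gamma(0)=x$.
\end{theorem}

A partial result had been obtained by Duchin \cite{Du}. Tiozzo's proof combines a brief ergodic argument with three substantial inputs. The first is the theorem of Kaimanovich and Masur \cite{KM} that sample paths converge to uniquely ergodic points of the Thurston boundary. The second is Masur's theorem \cite{Mas80} on rays with a common uniquely ergodic foliation, which serves to move the origin of the ray to $x$. The third is the entropy theory of the Poisson boundary, which gives $A>0$ when combined with an exponential bound on orbit growth. Later, Choi \cite{Ch} proved finer tracking estimates under a range of moment conditions, using Gou\"ezel's pivoting technique \cite{Go} and Rafi's fellow-travelling theorems \cite{Ra}.

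The proof below needs none of these, and it quotes no result on random walks on mapping class groups. Besides the ergodic theorems of Birkhoff and Kingman, it uses only the classical facts on surfaces listed at the start of section \ref{teich}. It does not recover convergence in the Thurston compactification or the finer estimates of \cite{Ch}.

The ergodic part of the argument also shortens the proofs of the two general tracking results of \cite{Ti}. One is an abstract criterion (section \ref{abstract}). The other is the following, whose terms are recalled in section \ref{visible}; it no longer depends on the boundary convergence theorem of \cite{Ka00}.

\begin{theorem}[Tiozzo {\cite[Theorem 2]{Ti}}]\label{second}
Let a countable group $G$ act by isometries on a proper geodesic space $X$ which has a stably visible compactification with non-empty boundary $\partial X$. Suppose that $\mu$ has finite first moment and that the group generated by its support has no finite orbit in $\partial X$. Then there is $A\ge0$ such that, for every $x\in X$, almost every sample path satisfies \eqref{track} for some geodesic ray $\gamma$.
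\end{theorem}

Here is the plan for Theorem \ref{main}. We attach to the walk two random foliations $E$ and $F$. They are drawn from stationary measures, which exist by compactness, and are not constructed as limits of the path. Let $\gamma$ be the ray from $x$ that contracts $F$. The main point is a deterministic estimate (Lemma \ref{distance}): if $E$ and $F$ fill $S$ in a definite way as seen from a point $p$, then $p$ is close to $\gamma(t)$, where $e^{2t}$ is the factor by which the extremal length of $E$ grows from $x$ to $p$. For $p=w_nx$ the hypothesis holds with positive frequency, and $t$ is a Birkhoff sum. Averaging Minsky's inequality shows that this sum grows at rate $A$, and at the same time that $A>0$.

Several ingredients are borrowed. The use of a stationary pair of boundary points and of its recurrence comes from \cite{Ti}, whose introduction already describes the role of positive frequencies. Lemmas \ref{max} and \ref{fill} follow an elementary part of \cite{KM}. Lemma \ref{growth} is modelled on Furstenberg's formula for products of random matrices \cite{Fu,BL}; for related results on mapping class groups see Karlsson \cite{Kar}, Horbez \cite{Ho} and Masai \cite{Ma}. Lemma \ref{distance} is a quantitative relative of the properness of the sum of the extremal lengths of a filling pair, due to Gardiner and Masur \cite{GM}. It resembles the bound on distance by the maximum of two horofunctions in a hyperbolic space \cite{BQ,Ho}. Our contribution is to use such an estimate to obtain tracking directly, without boundary theory.

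\section{General setting}

Throughout, $G$ is a countable group of isometries of $(X,d)$, possibly acting with a kernel, and $x\in X$ is a base point. The measure $\mu$ has finite first moment, $\Gamma$ is the group generated by its support, and $\check\mu(g):=\mu(g^{-1})$. By Kingman's theorem, $d(x,w_nx)/n$ converges almost surely and in $L^1$ to a constant $A\ge 0$, which does not depend on $x$.

\subsection{Random walks}

We use non-elementarity only through the maximum principle.

\begin{lemma}\label{max}
Let $G$ act on a set $Y$, and let $m:Y\to[0,\infty)$ be a non-zero summable function with $m(y)=\sum_g\mu(g)\,m(g^{-1}y)$ for all $y$. Then $\Gamma$ has a finite orbit in $Y$.
\end{lemma}

\begin{proof}
The set $M$ on which $m$ attains its maximum is finite and non-empty. If $\mu(g)>0$, the equation gives $g^{-1}M\subseteq M$, hence $g^{-1}M=M$. So $M$ is $\Gamma$-invariant.
\end{proof}

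Suppose that $G$ acts by homeomorphisms on a non-empty compact metrizable space $B$. A probability measure $\nu$ on $B$ is \emph{$\mu$-stationary} if $\nu=\sum_g\mu(g)\,g\nu$. Any weak limit of the averages $\frac1N\sum_{n<N}\mu^{*n}*\delta_b$, with $b\in B$, is such a measure. Fix a $\mu$-stationary measure $\nu$ and a $\check\mu$-stationary measure $\check\nu$. On $\Omega:=B\times B\times G^{\mathbb N}$ consider the map
$$T(\eta,\xi,g_1,g_2,\dots):=(g_1^{-1}\eta,\ g_1^{-1}\xi,\ g_2,g_3,\dots).$$
Its $n$-th power replaces $(\eta,\xi)$ by $(w_n^{-1}\eta,w_n^{-1}\xi)$.

\begin{lemma}\label{pair}
There is a $T$-invariant probability measure $\Pp$ on $\Omega$ under which $(\eta,\xi)$ has law $\check\nu\otimes\nu$ and $(\eta,g_1,g_2,\dots)$ has law $\check\nu\otimes\mu^{\mathbb N}$.
\end{lemma}

\begin{proof}
For $N\ge0$ take independent $\eta,g_1,\dots,g_N,\zeta$ with laws $\check\nu,\mu,\dots,\mu,\nu$, and let $\Pp_N$ be the law of $(\eta,w_N\zeta,g_1,\dots,g_N)$. Since $g_N\zeta$ has law $\nu$, forgetting the last coordinate sends $\Pp_N$ to $\Pp_{N-1}$. Kolmogorov's extension theorem therefore gives a measure $\Pp$ on $\Omega$ with marginals $\Pp_N$, and it has the two stated laws. Since $g_1^{-1}\eta$ has law $\check\nu$, the tuple $(g_1^{-1}\eta,\ g_2\cdots g_N\zeta,\ g_2,\dots,g_N)$ has law $\Pp_{N-1}$. Hence $T$ preserves $\Pp$.
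\end{proof}

We do not need $T$ to be ergodic. It suffices to prove tracking for almost every point of $\Omega$: a set of full measure contains a $\sigma$-compact set of full measure, and the latter projects to a Borel set of full measure in $G^{\mathbb N}$.

\subsection{Return times}

In the next lemma, $T$ may be any measure-preserving map of a probability space $(\Omega,\Pp)$ on which the steps are defined and satisfy $g_{n+1}=g_n\circ T$.

\begin{lemma}\label{return}
Let $D$ be a measurable, almost surely finite function on $\Omega$. For almost every $\omega$ there are integers $m(n)\ge n$ such that
$$\frac{m(n)}n\to1,\qquad \sup_n D(T^{m(n)}\omega)<\infty,\qquad d(w_nx,w_{m(n)}x)=o(n).$$
\end{lemma}

\begin{proof}
Let $C$ be an integer. By Birkhoff's theorem, for almost every $\omega$ with $D(\omega)\le C$, the set $\{k: D(T^k\omega)\le C\}$ has a density, and this density is positive. So for almost every $\omega$ we may fix $C$ with this property. Let $m(n)$ be the first element of the set which is at least $n$. The set has equally many elements below $n$ and below $m(n)$, hence $m(n)/n\to1$.

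Put $s_n:=\sum_{k=1}^n d(x,g_kx)$. Almost surely $s_n/n$ has a finite limit, and therefore $d(w_nx,w_{m(n)}x)\le s_{m(n)}-s_n=o(n)$.
\end{proof}

\section{Applications}

\subsection{Teichm\"uller space}\label{teich}

Let $G=Mod(S)$ and $X=\T(S)$, and assume that $\Gamma$ is non-elementary. For each $R$, only finitely many $g\in G$ satisfy $d(x,gx)\le R$, since the action is properly discontinuous and balls are compact.

By a \emph{foliation} we mean a non-zero measured foliation, and by a \emph{curve} an isotopy class of essential, non-peripheral simple closed curves. Write $i(E,F)$ for the intersection number, and $\ell_p(F)$ for the square root of the extremal length of $F$ at $p\in\T(S)$. Both are continuous and homogeneous of degree one in each foliation, and invariant under $G$. Also $\ell_p(F)>0$ and $i(F,F)=0$. We represent each point of the compact space $\PMF$ by the foliation with $\ell_x(F)=1$.

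We shall use Kerckhoff's formula \cite{Ke} and Minsky's inequality \cite{Mi,GM}: for all $p,q\in\T(S)$ and all foliations $E,F$,
\begin{align}
e^{d(p,q)}&=\max_{H\in\PMF}\frac{\ell_p(H)}{\ell_q(H)},\label{K}\\
i(E,F)&\le\ell_p(E)\,\ell_p(F).\label{M}
\end{align}
By the theorem of Hubbard and Masur \cite{HM}, each $F\in\PMF$ is the vertical foliation of a quadratic differential at $x$. This differential defines a Teichm\"uller ray $\gamma_F$ with
\begin{equation}\label{ray}
\gamma_F(0)=x,\qquad \ell_{\gamma_F(t)}(F)=e^{-t}\quad(t\ge0).
\end{equation}

We also need two standard topological facts \cite{FLP,Iv,Kat,Re}. Let $C(F)$ be the set of curves $\alpha$ with $i(\alpha,F)=0$, and call $F$ \emph{minimal} if $C(F)$ is empty.
\begin{enumerate}
\item[(a)] If $F$ is not minimal, the curves of $C(F)$ which cross no curve of $C(F)$ form a finite non-empty set. (They are pairwise disjoint, and they include the essential boundary curves of the proper subsurface filled by $C(F)$.)
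\item[(b)] If $F$ is minimal, then $Z(F):=\{H\in\PMF: i(H,F)=0\}$ is the finite-dimensional simplex of projective transverse measures on the underlying topological foliation. In particular, every $H\in Z(F)$ is minimal and has $Z(H)=Z(F)$.
\end{enumerate}

Two foliations $E,F$ \emph{fill} if there is no foliation $H$ with $i(H,E)=i(H,F)=0$. Taking $H=E$ shows that $i(E,F)>0$ in this case.

\begin{lemma}\label{fill}
Let $\nu$ be a $\mu$-stationary measure on $\PMF$, and let $E\in\PMF$. Then $E$ and $F$ fill for $\nu$-almost every $F$. The same holds for $\check\mu$-stationary measures.
\end{lemma}

\begin{proof}
Assign to each $F$ a finite non-empty set $V(F)\subset\PMF$: the set of curves in (a) if $F$ is not minimal, and the set of vertices of $Z(F)$ if it is. The map $V$ is equivariant. Its fibres are Borel: the fibre of a minimal $F$ is the closed set $Z(F)$, and the other fibres are determined by which of the countably many numbers $i(\alpha,F)$ vanish.

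The function $m(W):=\nu(V^{-1}(W))$, on finite non-empty subsets $W$ of $\PMF$, is summable and satisfies the equation of Lemma \ref{max}. A finite $\Gamma$-orbit of such subsets would give a finite $\Gamma$-orbit in $\PMF$. Hence every fibre of $V$ has measure zero.

The non-minimal foliations lie in countably many fibres, since there are countably many finite sets of curves. If $F$ is minimal and $i(H,E)=i(H,F)=0$ for some $H$, then $E\in Z(H)=Z(F)$, so $F$ lies in the fibre of $E$. This proves the first claim. The second follows because the support of $\check\mu$ also generates $\Gamma$.
\end{proof}

To measure how well two foliations fill as seen from $p\in\T(S)$, set
$$c_p(E,F):=\min_{H\in\PMF}\ \max_{K\in\{E,F\}}\ \frac{i(H,K)}{\ell_p(H)\,\ell_p(K)}.$$
This is a continuous function on $\PMF\times\PMF$. It is positive exactly on the pairs that fill, and $c_{gp}(gE,gF)=c_p(E,F)$ for $g\in G$.

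\begin{lemma}\label{distance}
Suppose that $E,F\in\PMF$ fill. If $p\in\T(S)$ and $t:=\log\ell_p(E)\ge0$, then
$$d(p,\gamma_F(t))\le-\log c_p(E,F)-\log i(E,F).$$
\end{lemma}

\begin{proof}
Put $q:=\gamma_F(t)$. By \eqref{K}, \eqref{M} and \eqref{ray},
$$\ell_q(E)\le e^t=\ell_p(E),\qquad \ell_q(F)=\frac1{\ell_p(E)}\le\frac{\ell_p(F)}{i(E,F)}.$$
Moreover $i(E,F)\le1$, by \eqref{M} at $x$. Thus $\ell_q(K)\le\ell_p(K)/i(E,F)$ for both $K=E$ and $K=F$. Given any $H$, let $K$ attain the maximum in the definition of $c_p$. Using \eqref{M} at $q$, we get
$$c_p(E,F)\,\ell_p(H)\,\ell_p(K)\le i(H,K)\le\ell_q(H)\,\ell_q(K)\le\frac{\ell_q(H)\,\ell_p(K)}{i(E,F)}.$$
Cancel $\ell_p(K)$ and apply \eqref{K}.
\end{proof}

Now take $B=\PMF$ in Lemma \ref{pair}, and write $(E,F)$ for the random pair $(\eta,\xi)$. Recall that $E$ has law $\check\nu$ and is independent of the walk. Put
$$u_n:=\log\ell_{w_nx}(E).$$

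\begin{lemma}\label{growth}
Almost surely $u_n/n\to A$. Moreover, $A>0$.
\end{lemma}

\begin{proof}
By the invariance of extremal length,
$$u_1\circ T^k=\log\frac{\ell_{g_{k+1}x}(w_k^{-1}E)}{\ell_x(w_k^{-1}E)}=u_{k+1}-u_k,$$
so $u_n$ is the $n$-th Birkhoff sum of $u_1$. Also $|u_n|\le d(x,w_nx)$ by \eqref{K}, so $u_1$ is integrable. Hence $u_n/n$ converges almost surely to a random variable $a\le A$, and $\Ee\,u_n=n\,\Ee\,a$.

Fix $\varepsilon>0$. The continuous functions $H\mapsto\int\max\{0,1-k\,i(E,H)\}\,d\check\nu(E)$ on $\PMF$ decrease to zero as $k\to\infty$, by Lemma \ref{fill}. By Dini's theorem they do so uniformly. So there is $\delta\in(0,1)$ such that
$$\check\nu\{E: i(E,H)<\delta\}\le\varepsilon\qquad\text{for all }H\in\PMF.$$
Let $p\in\T(S)$ and $r:=d(x,p)$. By \eqref{K} there is $H\in\PMF$ with $\ell_p(H)=e^{-r}$. Then \eqref{M} gives $\ell_p(E)\ge e^r\,i(E,H)$, which is at least $\delta e^r$ outside a set of $\check\nu$-measure at most $\varepsilon$. On that set we still have $\ell_p(E)\ge e^{-r}$, by \eqref{K}. Therefore
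$$\int\log\ell_p(E)\,d\check\nu(E)\ge(1-2\varepsilon)\,d(x,p)+\log\delta .$$
Since $E$ is independent of $w_n$, we may put $p=w_nx$ and average:
\begin{equation}\label{average}
n\,\Ee\,a\ \ge\ (1-2\varepsilon)\,\Ee\,d(x,w_nx)+\log\delta .
\end{equation}
Divide by $n$, and let $n\to\infty$ and then $\varepsilon\to0$. This gives $\Ee\,a\ge A$. As $a\le A$, we conclude that $a=A$ almost surely.

Suppose that $A=0$. Then \eqref{average} with $\varepsilon=1/4$ shows that $\Ee\,d(x,w_nx)$ is bounded. By Markov's inequality and the finiteness of the sets $\{g:d(x,gx)\le R\}$, the laws $\mu^{*n}$ form a tight family on $G$. A limit point of their Ces\`aro averages is then a probability measure $m$ on $G$ with $\mu*m=m$. Lemma \ref{max}, applied to left multiplication on $G$, shows that $\Gamma$ is finite. This contradicts non-elementarity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
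The pair $(E,F)$ has law $\check\nu\otimes\nu$, so it fills almost surely, by Lemma \ref{fill} and Fubini's theorem. Thus $D:=-\log c_x(E,F)$ is almost surely finite, and $D\circ T^n=-\log c_{w_nx}(E,F)$.

Let $m=m(n)$ be given by Lemma \ref{return}. By Lemma \ref{growth} we have $A>0$ and, almost surely, $u_m=An+o(n)$. In particular $u_m\ge0$ for large $n$, and Lemma \ref{distance} shows that $d(w_mx,\gamma_F(u_m))$ stays bounded. Hence
$$d(w_nx,\gamma_F(An))\le d(w_nx,w_mx)+d(w_mx,\gamma_F(u_m))+|u_m-An|=o(n).$$
The ray $\gamma_F$ starts at $x$, as required.
\end{proof}

\subsection{Abstract sublinear tracking}\label{abstract}

The rest of the paper concerns general spaces and plays no part in Theorem \ref{main}.

\begin{proposition}\label{line}
In the setting of Lemma \ref{return}, suppose that for almost every $\omega$ there is a geodesic line $\gamma:\mathbb R\to X$ with $d(w_nx,\gamma)\le D(T^n\omega)$ for all $n\ge0$. Then almost surely one of the two halves of $\gamma$ satisfies \eqref{track}.
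\end{proposition}

\begin{proof}
Choose $t_n$ so that $d(w_{m(n)}x,\gamma(t_n))$ is bounded. Then $d(w_nx,\gamma(t_n))=o(n)$, and we finish as in \cite{Ti}. We have $|t_n|/n\to A$. Also $t_{n+1}-t_n=o(n)$, because $d(w_nx,w_{n+1}x)=s_{n+1}-s_n=o(n)$. So either $A=0$ or the sign of $t_n$ is eventually constant, and in both cases $t_n/n$ tends to $A$ or to $-A$.
\end{proof}

This contains the abstract criterion \cite[Theorem 6]{Ti}. There, the walks driven by $\mu$ and $\check\mu$ are assumed to converge almost surely to a boundary, and each pair of boundary points is equivariantly assigned a set $P(\xi,\eta)$ of geodesic lines. For independent forward and backward limits $\xi,\eta$, this set is assumed to be almost surely non-empty, with $D:=\sup_{\gamma\in P(\xi,\eta)}d(x,\gamma)$ measurable and almost surely finite. Let $T$ be the shift on $(G^{\mathbb Z},\mu^{\mathbb Z})$, and put
$$\xi:=\lim_n g_1\cdots g_nx,\qquad \eta:=\lim_n g_0^{-1}\cdots g_{-n}^{-1}x.$$
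Then $T^n$ moves both points by $w_n^{-1}$, so any $\gamma\in P(\xi,\eta)$ satisfies the hypothesis of the proposition.

\subsection{Stable visibility}\label{visible}

A \emph{compactification} of $X$ is a compact metrizable space $\overline X=X\sqcup\partial X$ in which $X$ is open and dense, and to which the action extends by homeomorphisms. Following \cite{Ti}, it is \emph{stably visible} if, whenever the endpoints of a sequence of geodesic segments converge to two different points of $\partial X$, some bounded set meets all the segments.

\begin{proof}[Proof of Theorem \ref{second}]
Take $B=\partial X$ in Lemma \ref{pair}. By Lemma \ref{max}, $\nu$ has no atoms, so $\eta\neq\xi$ almost surely.

For $p\in X$, let $D_p(\eta,\xi)$ be the infimum of the numbers $R$ with the following property: $\eta$ and $\xi$ have neighbourhoods $U$ and $V$ in $\overline X$ such that every geodesic segment from $U\cap X$ to $V\cap X$ comes within $R$ of $p$. The sets $\{D_p<R\}$ are open, so $D_p$ is Borel. Stable visibility makes it finite when $\eta\ne\xi$. Moreover, $D:=D_x(\eta,\xi)$ satisfies $D\circ T^n=D_{w_nx}(\eta,\xi)$.

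Choose geodesic segments whose endpoints tend to $\eta$ and $\xi$. They all meet one bounded set and, as $X$ is proper, their endpoints leave every bounded set. By the Arzel\`a--Ascoli theorem, a suitably parametrized subsequence converges to a geodesic line $\gamma$. By the definition of $D_p$, we have $d(p,\gamma)\le D_p(\eta,\xi)$ for every $p\in X$. Now apply Proposition \ref{line}.
\end{proof}

\end{document}
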